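\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{The classifying map of the key bundle via lifting of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{\emph{Mathematics Subject Classification}: Primary 57R45; Secondary 57R90, 55P47.}
\footnotetext{\emph{Keywords and phrases}: Singular map, cobordism, key bundle, infinite loop space.}

\begin{abstract}
Sz\H ucs and Terpai expressed the map that induces the key bundle of singular cobordism theory through the glueing map of the top singularity. We give a simpler proof of their formula. The normal form of the singularity lifts the relevant loops of the base explicitly, and the formula is read off from the initial points of the lifts.
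\end{abstract}

\section{Introduction}

The Pontrjagin--Thom construction turns cobordism classes of maps with singularities from a list $\tau$ into homotopy classes of maps to a space $X_\tau$. Suppose that $\tau$ arises from a list $\tau'$ by adding a new top singularity $\eta$. There are two ways to pass from $X_{\tau'}$ to $X_\tau$. Rim\'anyi and Sz\H ucs \cite{RSz} attach blocks, among them the disc bundle of a vector bundle $\tilde\xi_\eta$, glued along a map $\tilde\rho_\eta$. Sz\H ucs \cite{GT} obtains $X_\tau$ as the total space of the \emph{key bundle}, whose fibre is $X_{\tau'}$ and whose base is $\Gamma T\tilde\xi_\eta=\Omega^\infty\Sigma^\infty T\tilde\xi_\eta$. The main theorem of Sz\H ucs and Terpai \cite{SzT} computes the map $b_\eta$ inducing this bundle from $\tilde\rho_\eta$. Our aim is a simpler proof of that theorem.

The proof in \cite{SzT}, also presented by Cs\'epai \cite[Section 3.2]{Cs}, reconstructs the key bundle over the Thom space. It trivializes the bundle over the open disc bundle using the blocks of the multisingularities, computes the clutching map using the $H$-space product, and compares two classifications of principal bundles over a suspension. It then compares the resolvents of all the framed key bundles to see that $b_\eta$ is an infinite loop map. We use no multisingularity blocks, trivializations or clutching maps, and we need the key bundle theorem only for unframed maps. The steps are these:
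\begin{enumerate}[1)]
\item We choose classifying spaces on which suspending a map and taking its $\eta$-stratum commute exactly.
\item The base of the key bundle then becomes a space of paths, and $b_\eta$ becomes evaluation at the initial point. This is visibly an infinite loop map.
\item Over the Thom space we write these paths down by a single formula.
\end{enumerate}

From \cite{SzT} we keep the use of framed maps as deloopings and the plan of recovering $b_\eta$ from its restriction to the Thom space. Step 1) uses the standard simplicial models for bordism theories \cite{BRS}, \cite{Quinn}, \cite{LM}, and step 2) is the usual construction of the Puppe sequence. Step 3) is a version for spaces of the familiar description of boundary homomorphisms by links of singularities, see e.g.\ \cite{SzT2}.

\section{The semiglobal description and the glueing map}

Fix $k>0$ and a finite set $\tau$ of stable local singularities of maps of codimension $k$, closed under passing to simpler singularities. A \emph{$\tau$-map} is a proper smooth map all of whose germs belong to $\tau$; multiplicities are not restricted. Let $\eta$ be a maximal element of $\tau$ and put $\tau'=\tau\setminus\{\eta\}$. Everything below applies equally to cooriented maps.

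Let $G_\eta$ be a maximal compact subgroup of the automorphism group of the root of $\eta$. The Borel construction applied to the root gives a fibrewise map
$$\Phi_\eta:\xi_\eta\to\tilde\xi_\eta$$
of vector bundles over $BG_\eta$. Its $\eta$-points form the zero section.

\begin{theorem}[\cite{Janich}, \cite{Wall}, \cite{RSz}]\label{thm:semiglobal}
The $\eta$-points of a $\tau$-map $f$ form a closed submanifold $N$ of the source, and $f|_N$ is an immersion. The germ of $f$ along $N$, viewed as a map into the immersed tubular neighbourhood of $f|_N$, can be presented as a transverse pullback of $\Phi_\eta$. A presentation given over the boundary extends to the interior. \qed
\end{theorem}

We regard such a presentation as part of the data of a $\tau$-map; by the theorem this does not change the cobordism groups. It makes the $\eta$-stratum $f|_N$ a \emph{$\tilde\xi_\eta$-immersion}, that is, an immersion with normal bundle pulled back from $\tilde\xi_\eta$.

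Write $D$ for a small disc bundle of $\tilde\xi_\eta$, $S$ for its sphere bundle and $T=D/S$ for the Thom space. Points of $D$, and their images in $T$, are written $rv$ with $v\in S$ and $0\le r\le1$. The restriction of $\Phi_\eta$ over $S$ is a direct limit of $\tau'$-maps. Its classifying map
$$\tilde\rho_\eta:S\to X_{\tau'}$$
is the \emph{glueing map} of \cite{RSz}. This definition is all that we need from the glueing construction.

\section{The fibration construction}

An \emph{$m$-framed $\tau$-map} of $M$ is the germ along $M\times0$ of a $\tau$-map of $M\times\R^m$ which, in suitable local coordinates, is the product of a $\tau$-map and $\id_{\R^m}$ \cite[Definition 9, Remark 10]{GT}. Likewise an \emph{$m$-framed $\tilde\xi_\eta$-immersion} of $N$ is the germ along $N\times 0$ of a $\tilde\xi_\eta$-immersion of $N\times\R^m$. Let
$$X_m,\qquad X'_m,\qquad I_m$$
be the classifying spaces of $m$-framed $\tau$-maps, $\tau'$-maps and $\tilde\xi_\eta$-immersions. Thus $X_0=X_\tau$ and $X'_0=X_{\tau'}$. All three spaces are $m$-connected, since the maps in question have codimension greater than $m$. Two operations induce maps between them:
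\begin{itemize}
\item multiplication by $\id_\R$ gives maps $X_m\to\Omega X_{m+1}$, $X'_m\to\Omega X'_{m+1}$ and $I_m\to\Omega I_{m+1}$, all denoted by $s$;
\item taking the $\eta$-stratum gives maps $p:X_m\to I_m$.
\end{itemize}

\begin{theorem}[{\cite[Proposition 13, Remark 17]{GT}}]\label{thm:framed}
The maps $s:X_m\to\Omega X_{m+1}$ and $s:X'_m\to\Omega X'_{m+1}$ are homotopy equivalences. \qed
\end{theorem}

This defines the infinite loop structures on $X_\tau$, on $X_{\tau'}$ and on $BX_{\tau'}:=X'_1$.

\begin{theorem}[\cite{Hirsch}, \cite{Wells}, \cite{KS}]\label{thm:wells}
The maps $s:I_m\to\Omega I_{m+1}$ are homotopy equivalences. There is an equivalence of infinite loop spaces $I_0\simeq\Gamma T$ under which the inclusion $\iota:T\to\Gamma T$ classifies the zero section of $\tilde\xi_\eta$. \qed
\end{theorem}

\begin{theorem}[\cite{GT}, \cite{Terpai}]\label{thm:key}
Up to homotopy, $p:X_\tau\to I_0=\Gamma T$ is a fibration with fibre $X_{\tau'}$. That is, $p_*:\pi_j(X_\tau,X_{\tau'})\to\pi_j(\Gamma T)$ is bijective for every $j\ge1$. \qed
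\end{theorem}

This fibration is the key bundle. Its fibre $X_{\tau'}\simeq\Omega X'_1$ acts on the total space $X_\tau\simeq\Omega X_1$ by multiplication of loops, which corresponds to disjoint union of maps. We denote by
$$b_\eta:\Gamma T\to BX_{\tau'}$$
the map that induces this principal bundle from the universal one. As in \cite{SzT}, the universal bundle is the fibration of paths starting at the base point $*$ of $BX_{\tau'}$.

\section{Formulation of the result}

The three steps of the introduction are stated here as claims and proved in the next section.

\begin{claim}\label{claim:model}
The classifying spaces can be chosen so that $X'_m\subset X_m$, the map $s$ of $X'_m$ is the restriction of that of $X_m$, and
\begin{equation}\label{eq:strict}
p(X'_m)=*,\qquad \Omega p\circ s=s\circ p .
\end{equation}
Moreover, there is a map of pairs $\chi:(D,S)\to(X_0,X'_0)$ with
\begin{equation}\label{eq:chi}
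\chi(v)=\tilde\rho_\eta(v),\qquad p(\chi(rv))=\iota(rv).
\end{equation}
\end{claim}

These are equalities, not just homotopies, so we can define
\begin{gather*}
F=\{\gamma:[0,1]\to X_1 \mid \gamma(0)\in X'_1,\ \gamma(1)=*\},\\
e:F\to X'_1,\quad e(\gamma)=\gamma(0),\qquad\qquad w:F\to\Omega I_1,\quad w(\gamma)=p\circ\gamma .
\end{gather*}
Loop spaces of infinite loop spaces are delooped termwise. As usual, $s:I_0\to\Omega I_1$ is then an equivalence of infinite loop spaces, and we use it to identify $\Omega I_1$ with $\Gamma T$.

\begin{claim}\label{claim:paths}
The maps $e$ and $w$ are infinite loop maps, $w$ is a homotopy equivalence, and $b_\eta\circ w\simeq e$.
\end{claim}

Let $pr:T\to T/BG_\eta=\Sigma S$ collapse the zero section, so that $pr(rv)=[v,r]$. Let $\sigma:\Sigma S\to BX_{\tau'}$ be the adjoint of the glueing map:
$$\sigma[v,r]=s(\tilde\rho_\eta(v))(r).$$

\begin{claim}\label{claim:lift}
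There is a based map $\ell:T\to F$ with $w\circ\ell\simeq\iota$ and $e\circ\ell\simeq\sigma\circ pr$.
\end{claim}

To state the theorem we need the universal property of $\Gamma$.

\begin{prop}[\cite{May}, \cite{CLM}]\label{prop:ext}
A based map $g$ from a CW complex $Y$ to an infinite loop space $K$ extends to an infinite loop map $g_\ext:\Gamma Y\to K$, and this extension is unique up to homotopy. \qed
\end{prop}

By uniqueness, $\iota_\ext\simeq\id$, and $h\circ g_\ext\simeq(h\circ g)_\ext$ for every infinite loop map $h$.

\begin{theorem}[Sz\H ucs--Terpai \cite{SzT}]\label{thm:main}
The map $b_\eta:\Gamma T\tilde\xi_\eta\to BX_{\tau'}$ inducing the key bundle is, up to homotopy,
$$b_\eta=(\sigma\circ pr)_\ext .$$
\end{theorem}

\begin{proof}
By Claims \ref{claim:paths} and \ref{claim:lift} we have $w\circ\ell_\ext\simeq(w\circ\ell)_\ext\simeq\iota_\ext\simeq\id$. Therefore
$$b_\eta\simeq b_\eta\circ w\circ\ell_\ext\simeq e\circ\ell_\ext\simeq(e\circ\ell)_\ext\simeq(\sigma\circ pr)_\ext .\qedhere$$
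\end{proof}

\section{Proofs of the Claims}

\subsection{Proof of Claim \ref{claim:model}}

We use the tautological classifying spaces. Let $X_m$ have one $q$-simplex for each $m$-framed $\tau$-map into $\Delta^q$ whose strata are transverse to all faces. (The sources are compact manifolds with corners, taken from some fixed set.) The face operators $d_i$ are given by restriction. The empty maps form a contractible subcomplex, which we collapse to the base point. Define $X'_m\subset X_m$ and $I_m$ in the same way.

These are classifying spaces for the usual reason. A map over a horn extends to a neighbourhood of the horn, and the simplex can be pushed transversally into this neighbourhood while the horn stays fixed. So the complexes satisfy the Kan condition. By \cite[Theorem 5.3]{RS}, continuous maps into a Kan complex, and homotopies between them, can be made simplicial relative to any subcomplex on which they already are. But a simplicial map from $P$ to $X_m$ is exactly an $m$-framed $\tau$-map into $P$ in the sense of \cite[Definition 7]{GT}, and a simplicial homotopy is a cobordism. Theorems \ref{thm:framed}--\ref{thm:key} concern cobordism groups, so they hold for these spaces.

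Define $p$ simplex by simplex, sending $f$ to its $\eta$-stratum. To define $s$, use the cone coordinates
$$j:\Delta^q\times[0,1]\to\Delta^{q+1},\qquad j(x,t)=((1-t)x,\,t).$$
For a $q$-simplex $f$ of any of our complexes, let $Cf$ be $f$ placed in the slice $t=\frac12$, with $t$ as an additional framing coordinate. Then $d_iCf=Cd_if$ for $i\le q$, and $Cf$ is empty over $t=0$ and $t=1$. Hence
$$s(f,x)(t)=(Cf,\,j(x,t)),\qquad x\in\Delta^q,$$
defines a based map to the loop space of the next complex, and this map classifies multiplication by $\id_\R$. If $f$ is a framed $\tau'$-map, then so is $Cf$, and $p(f)$ is empty. For every $f$ we have $p(Cf)=Cp(f)$. This proves \eqref{eq:strict}.

Finally, triangulate $(D,S)$ transversally to the strata of $\Phi_\eta$, proceeding over the successive finite dimensional approximations of $BG_\eta$, and order the vertices. Send each simplex to the restriction of $\Phi_\eta$ over it. This gives $\chi:(D,S)\to(X_0,X'_0)$. The map $\chi|_S$ classifies $\Phi_\eta$ over $S$, so it is $\tilde\rho_\eta$. The map $p\circ\chi$ collapses $S$ and classifies the $\eta$-stratum of $\Phi_\eta$, which is the zero section, so it induces $\iota$ on $T$. This is \eqref{eq:chi}. \qed

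\subsection{Proof of Claim \ref{claim:paths}}

Let $F_m$ be the space of paths in $X_{m+1}$ from $X'_{m+1}$ to $*$. It is the homotopy fibre of $X'_{m+1}\subset X_{m+1}$, and $F_0=F$. Applying $s$ to each point of a path gives a map $F_m\to\Omega F_{m+1}$, which is an equivalence by Theorem \ref{thm:framed}. The formulas for $e$ and $w$ define maps $F_m\to X'_{m+1}$ and $F_m\to\Omega I_{m+1}$ for all $m$, and by Claim \ref{claim:model} these commute with $s$. So $e$ and $w$ are infinite loop maps.

Let $E\to F$ be the pullback of the universal bundle by $e$. A point of $E$ is a pair $(\delta,\gamma)$, where $\gamma\in F$ and $\delta$ is a path in $X'_1$ from $*$ to $\gamma(0)$. Concatenation $c(\delta,\gamma)=\delta\gamma$ gives the diagram
$$
\xymatrix{
(E,\Omega X'_1)\ar[r]^-{c}\ar[d] & (\Omega X_1,\Omega X'_1)\ar[d]^{\Omega p} & (X_0,X'_0)\ar[l]_-{s}\ar[d]^{p}\\
(F,*)\ar[r]^-{w} & (\Omega I_1,*) & (I_0,*).\ar[l]_-{s}
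}
$$
By \eqref{eq:strict} the right square commutes, and the left one commutes up to reparametrization of loops, because $p\circ\delta$ is constant.

The map $(\delta,\gamma)\mapsto\delta$ is a fibration of $E$ over a contractible space with fibre $\Omega X_1$. On this fibre $c$ is a reparametrization, so $c$ is a homotopy equivalence. It is also a reparametrization on $\Omega X'_1$. Thus both upper arrows are equivalences of pairs.

The left vertical map is a fibration, so it is bijective on the homotopy groups of these pairs. The same holds for the right vertical map by Theorem \ref{thm:key}. Hence $w_*$ is bijective on $\pi_j$ for $j\ge1$. Both $F$ and $\Omega I_1$ are connected, because $X_1$, $X'_1$ and $I_1$ are simply connected. So $w$ is a homotopy equivalence.

Since $c$ respects left multiplication by $\Omega X'_1$, the diagram identifies the key bundle, as a principal bundle, with the bundle $E\to F$ induced by $e$. In other words $b_\eta\circ w\simeq e$. \qed

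\subsection{Proof of Claim \ref{claim:lift}}

Put $a=a(r)=\min(2r,1)$ and $t=t(r)=\max(2r-1,0)$, and define
$$\ell(rv)(u)=s\bigl(\chi(av)\bigr)\bigl(t+(1-t)u\bigr),\qquad 0\le u\le1 .$$
For $r\le\frac12$ this is the whole loop $s(\chi(2rv))$. For $r\ge\frac12$ it is the part of the loop $s(\tilde\rho_\eta(v))\in\Omega X'_1$ from time $t$ onwards. In both cases the path starts in $X'_1$ and ends at $*$, and for $r=1$ it is constant. So $\ell$ is a based map $T\to F$.

By \eqref{eq:strict} and \eqref{eq:chi},
$$w(\ell(rv))=s\bigl(\iota(av)\bigr),\qquad e(\ell(rv))=s(\tilde\rho_\eta(v))(t)=\sigma\bigl(pr(tv)\bigr).$$
(In the first identity both sides are the constant loop when $r\ge\frac12$. In the second both sides are $*$ when $r\le\frac12$.) The self-maps $rv\mapsto a(r)v$ and $rv\mapsto t(r)v$ of $T$ are based homotopic to the identity, by linear interpolation of the radius. Hence $w\circ\ell\simeq\iota$ and $e\circ\ell\simeq\sigma\circ pr$. \qed

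\medskip
The proof of Theorem \ref{thm:main} is now complete.

\section{Applications}

The formula gives a criterion for the key bundle to be trivial.

\begin{cor}\label{cor:trivial}
The map $b_\eta$ is null-homotopic if and only if $\tilde\rho_\eta:S\to X_{\tau'}$ extends over $D$. In that case $X_\tau\simeq X_{\tau'}\times\Gamma T\tilde\xi_\eta$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main} and Proposition \ref{prop:ext}, $b_\eta$ is null-homotopic exactly when $\sigma\circ pr$ is. The cofibration $S_+\to D_+\to T$ gives an exact sequence
$$[D,X_{\tau'}]\to[S,X_{\tau'}]\to[T,BX_{\tau'}],$$
whose second arrow sends $\tilde\rho_\eta$ to $\sigma\circ pr$.
\end{proof}

The following known splitting is the rational form of this criterion.

\begin{cor}[\cite{GT}, \cite{SzT}]
If $\tilde\xi_\eta$ is orientable and its rational Euler class is nonzero, then $X_\tau$ is rationally equivalent to $X_{\tau'}\times\Gamma T\tilde\xi_\eta$.
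\end{cor}

\begin{proof}
The ring $H^*(BG_\eta;\Q)$ embeds in the polynomial ring given by a maximal torus, so multiplication by the Euler class is injective. By the Gysin sequence, $H^*(D;\Q)\to H^*(S;\Q)$ is onto. The rationalization of the infinite loop space $X_{\tau'}$ is a product of Eilenberg--MacLane spaces, so $\tilde\rho_\eta$ extends over $D$ after rationalization. The proof of Corollary \ref{cor:trivial} then shows that $b_\eta$ is rationally null-homotopic.
\end{proof}

\end{document}
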